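\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\title{\textbf{NP-Hardness of Recognizing\\ Values of Euler's Function}}
\author{Claude}
\date{Autonomous unpublished manuscript}

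\begin{document}
\maketitle

\begin{abstract}
A positive integer $n$ is a totient if $\varphi(m)=n$ for some $m$. Contini, Croot, and Shparlinski reduced the partition problem to testing polynomially many integers for this property, assuming a strong quantitative form of the Hardy--Littlewood conjecture on prime pairs. We prove unconditionally that recognizing totients is NP-complete under randomized polynomial-time reductions, even when the prime factorization of $n$ is given. Thus totients can be recognized in probabilistic polynomial time if and only if $\mathrm{NP}=\mathrm{RP}$. The same holds for the values of the sum-of-divisors function, Carmichael's function, and Dedekind's function. For every fixed $k\ge2$, deciding whether $\varphi(m)=n$ has exactly $k$ solutions is also NP-hard under randomized reductions.

The proof constructs a squarefree integer $M$ whose divisors $d>1$ with $2d+1$ prime all encode satisfying assignments of a Boolean formula. In place of prime pairs it uses a completion theorem for almost primes, obtained from classical sieve bounds and the Bombieri--Vinogradov theorem. The unintended divisors introduced by the almost primes are excluded by congruences to a single modulus of constant size.
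\end{abstract}

\section{Introduction}

Euler's function
\begin{equation}
\varphi(m)=\prod_{p^a\parallel m}p^{a-1}(p-1)
\end{equation}
counts the units modulo $m$. Its values are called \emph{totients}, and the \emph{multiplicity} of a positive integer $n$ is
\begin{equation}
A(n)=\#\{m\ge1:\varphi(m)=n\}.
\end{equation}
Ford determined the order of magnitude of the number of totients up to a given bound~\cite{Ford1998} and proved that every integer $k\ge2$ occurs as a multiplicity~\cite{Ford1999}. Carmichael conjectured that the multiplicity $1$ does not occur.

Evaluating $\varphi$ is equivalent to factoring under randomized reductions, and so is evaluating the sum-of-divisors function $\sigma$~\cite{Miller1976,BMS1986}. This paper concerns the inverse question, which we call \emph{totient recognition}: given $n$ in binary, decide whether $A(n)>0$. Knowing the factorization of $n$ does not obviously help enough here. One must still distribute the prime factors of $n$ among numbers of the form $p-1$.

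Contini, Croot, and Shparlinski gave an algorithm that lists all solutions of $\varphi(m)=n$ from the factorization of $n$ and runs in polynomial time for almost all $n$~\cite{CCS2006}. Alekseyev computes $A(n)$, and its analogue for $\sigma$, in time polynomial in $\log n$ and the number of divisors of $n$~\cite{Alekseyev2016}. Neither bound is polynomial in the worst case.

The hardness result closest to ours is also in~\cite{CCS2006}. It reduces the partition problem to deciding whether one of polynomially many factored integers is a totient. The reduction assumes a form of the Hardy--Littlewood conjecture in which two admissible linear forms take prime values simultaneously at a very small argument. In a recent study of totient preimages, Lizama-P\'erez records this conditional theorem and leaves open the hardness of inversion when the preimage is a product of primes of equal length~\cite{Lizama2026}. We know of no earlier unconditional NP-hardness result for totient recognition.

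Our main theorem dispenses with the conjecture.

\begin{theorem}[Main theorem]\label{thm:main}
Totient recognition is NP-complete under randomized polynomial-time reductions, even when the input is given with its prime factorization. More precisely, a probabilistic polynomial-time algorithm maps a 3-CNF formula $\Phi$ to a list of factored integers $4M$, with $M$ odd and squarefree, such that:
\begin{itemize}
\item if $\Phi$ is unsatisfiable, the list never contains a totient;
\item if $\Phi$ is satisfiable, the list contains a totient with probability at least $1-2^{-|\Phi|}$.
\end{itemize}
In particular, totient recognition lies in $\mathrm{BPP}$ if and only if $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

Like the reduction in~\cite{CCS2006}, ours produces polynomially many integers. It uses random bits, and we do not obtain NP-hardness under deterministic reductions; see Section~\ref{sec:randomness}.

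The method applies to several other classical functions. Let $\lambda(m)$ be Carmichael's function, the exponent of $(\Z/m\Z)^\times$, and let $\psi(m)=m\prod_{p\mid m}(1+1/p)$ be Dedekind's function.

\begin{theorem}[Other value sets and multiplicities]\label{thm:others}
Each of the following questions about a positive integer $n$ is NP-complete under randomized polynomial-time reductions, even when $n$ is given with its factorization:
\begin{enumerate}[label=\textup{(\alph*)}]
\item Is there a prime $p>3$ with $p-1\mid n$?
\item Is $n$ a value of $\lambda$?
\item Is $n$ a value of $\psi$?
\item Is $n$ a value of $\sigma$?
\end{enumerate}
For every fixed $k\ge2$, deciding whether $A(n)=k$ is NP-hard in the same sense.
\end{theorem}

For even $n$, the von Staudt--Clausen theorem turns (a) into the question whether the denominator of the $n$th Bernoulli number differs from $6$.

All of these statements come from one construction, which controls the divisors of an integer that are \emph{shifted primes} $p\pm1$.

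\begin{theorem}[Shifted-prime divisors]\label{thm:shifted}
Fix $\eps\in\{1,-1\}$ and an integer $K\ge4$. There is a probabilistic polynomial-time algorithm that, given a 3-CNF formula $\Phi$ in $N$ variables, either fails or outputs a factored squarefree integer
\begin{equation}
M=r_1\cdots r_N\,u_1u_2,
\end{equation}
where the $r_i$ are prime and $u_1,u_2>1$. For $\alpha\in\{0,1\}^N$, put $D_\alpha=u_1\prod_i r_i^{\alpha_i}$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every prime factor of $M$ lies strictly between $K+1$ and $2\min(u_1,u_2)$;
\item if $d\mid M$, $d>1$, $1\le e\le K$, and $ed+\eps$ is prime, then $e=2$ and $d\in\{D_\alpha,M/D_\alpha\}$ for some assignment $\alpha$ satisfying $\Phi$;
\item for each $\alpha$ satisfying $\Phi$, with probability at least $1/\operatorname{poly}(|\Phi|)$ the algorithm outputs an $M$ for which $2D_\alpha+\eps$ and $2M/D_\alpha+\eps$ are both prime.
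\end{enumerate}
\end{theorem}

The primes $r_i$ represent the variables. An assignment splits their product into two parts, and each part $G$ has to be completed to a prime
\begin{equation}\label{eq:intro-completion}
2Gu+\eps
\end{equation}
by a multiplier $u$ in a prescribed residue class. Asking that $u$ be prime is a problem of twin-prime type. We allow $u$ to have up to ten prime factors, which brings \eqref{eq:intro-completion} within reach of the sieve. The price is that $M$ acquires exponentially many divisors containing only a part of $u$, and the encoding of $\Phi$ says nothing about them.

To exclude these divisors, we put every $r_i$ in the kernel of reduction modulo a constant $W$. The divisors of $M$ then have the same residues modulo $W$ as the boundedly many divisors of $u_1u_2$. Our completion theorem supplies many multipliers for which each unwanted residue forces a small prime factor of $ed+\eps$. The device of pairing an existential completion theorem with a quotient in which a whole family of subsets vanishes is used by Wan and Zhang, in additive form, for Reed--Solomon decoding~\cite{WanZhang2026}. Replacing prime tuples by almost primes, and discarding the troublesome ones with an upper-bound sieve, is a feature of Ford's work on multiplicities~\cite{Ford1999}.

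\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the notion of reduction and encodes 3-SAT by linear forms. Section~\ref{sec:history} describes where prime pairs enter the earlier approach. Section~\ref{sec:completion} proves the completion theorem, Section~\ref{sec:congruences} defines the residue classes, and Section~\ref{sec:sampling} shows how to sample factored almost primes. Theorem~\ref{thm:shifted} is proved in Section~\ref{sec:reduction}, and Theorems~\ref{thm:main} and~\ref{thm:others} in Section~\ref{sec:consequences}. The last two sections discuss the use of randomness and the questions that remain.

\section{Computational and combinatorial preliminaries}\label{sec:prelim}

The letters $p$ and $\ell$ denote primes. Constants implied by $O$, $\ll$, $\gg$, and $\asymp$ are absolute. Thresholds implicit in the words ``sufficiently large'' may depend on the constant $K$.

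\subsection{Randomized reductions and membership in NP}

A 3-CNF formula $\Phi$ has at most three literals in each clause, on distinct variables. Its size $|\Phi|$ is the number of variables plus the number of clauses.

\begin{definition}[Randomized reduction]
A problem is \emph{NP-hard under randomized polynomial-time reductions} if a probabilistic polynomial-time algorithm maps each 3-CNF formula $\Phi$ to a list of instances such that, with probability at least $1-2^{-|\Phi|}$, the list contains a yes-instance exactly when $\Phi$ is satisfiable. It is \emph{NP-complete} under these reductions if it also belongs to NP.
\end{definition}

If such a problem lies in BPP, then $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$~\cite{Ko1982}.

All the problems claimed to be NP-complete belong to NP. For Theorem~\ref{thm:others}(a) the certificate is $p$, since primality is decidable in polynomial time~\cite{AKS2004}. For a value set the certificate is a factored preimage $m$, so it suffices to bound its length. We have $m\le2\varphi(m)^2$, $m\le\psi(m)$, and $m\le\sigma(m)$. If $\lambda(m)=n$, then for each $\ell^b\parallel n$ keep one prime power $p^a\parallel m$ with $\ell^b\mid\lambda(p^a)$. The least common multiple of these prime powers is still a preimage of $n$. There are at most $\log_2n$ of them, and each is at most $4n$.

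\subsection{3-SAT and its encoding by a forbidden value}

Let $\Phi$ have $N$ variables. For a clause $C$, let $C^+$ and $C^-$ be the index sets of its unnegated and negated variables. On vectors $\bx\in\{0,1\}^{N+2}$ define the integer linear forms
\begin{align}
F_0(\bx)&=2x_{N+1}-x_{N+2},\\
F_i(\bx)&=x_i-x_{N+1}-x_{N+2}\qquad(1\le i\le N),\label{eq:Fi}\\
F_C(\bx)&=\sum_{i\in C^+}x_i-\sum_{i\in C^-}x_i+(1+|C^-|)\,x_{N+1}+(1-|C^+|)\,x_{N+2}.
\end{align}
There are $t=|\Phi|+1$ forms in all. We list them as $F_0,\ldots,F_{t-1}$, with the clause forms last. Call $\bx$ \emph{admissible} if it is nonzero and no form takes the value $1$ at $\bx$.

\begin{proposition}[Admissible vectors]\label{prop:encoding}
The admissible vectors are exactly $(\alpha,1,0)$ and $(\one-\alpha,0,1)$, where $\alpha$ runs over the satisfying assignments of $\Phi$. Moreover, $|F_j(\bx)-1|\le4$ for all $j$ and all $\bx\in\{0,1\}^{N+2}$.
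\end{proposition}

\begin{proof}
If $\bx\ne0$ and $x_{N+1}=x_{N+2}=0$, then $F_i(\bx)=x_i=1$ for some $1\le i\le N$. If $x_{N+1}=x_{N+2}=1$, then $F_0(\bx)=1$. In the two remaining cases $F_0(\bx)\in\{2,-1\}$ and $F_i(\bx)\in\{0,-1\}$, so only the clause forms matter. Let $\tau_C(\alpha)$ count the literals of $C$ that $\alpha$ makes true. Then
\begin{equation}\label{eq:clause-values}
F_C(\alpha,1,0)=1+\tau_C(\alpha),\qquad F_C(\one-\alpha,0,1)=1-\tau_C(\alpha).
\end{equation}
Each value differs from $1$ exactly when $\alpha$ satisfies $C$. This proves the first assertion.

The second is clear for $F_0,\ldots,F_N$ and for the values in \eqref{eq:clause-values}. Otherwise $F_C(\bx)$ lies in $[-3,3]$ when $x_{N+1}=x_{N+2}=0$, and in $[-1,5]$ when $x_{N+1}=x_{N+2}=1$.
\end{proof}

\section{Earlier totient hardness and the prime-pair bottleneck}\label{sec:history}

Let $M$ be odd. Every odd prime factor of $m$ contributes a factor $2$ to $\varphi(m)$, so a solution of $\varphi(m)=4M$ has at most two odd prime factors. Apart from degenerate cases, it corresponds to a factorization
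\begin{equation}
M=d_1d_2,\qquad 2d_1+1\ \text{and}\ 2d_2+1\ \text{prime}.
\end{equation}
By prescribing the residue classes of the prime factors of $M$, one can make $2d_1+1$ or $2d_2+1$ composite unless the factorization solves a given combinatorial problem. This strategy is due to Contini, Croot, and Shparlinski~\cite{CCS2006}, and our reduction follows it.

Congruences cannot make the two numbers prime when the factorization does solve the problem. For that purpose one includes two adjustable factors in $M$ and varies them. If an adjustable factor $u$ is prime, it behaves as a single item, but one needs $u$ and $2Gu+1$ to be prime simultaneously. This is the role of a prime-pair hypothesis.

If instead $u=vw$ is composite, then fixing the class of $u$ modulo $L$ does not fix the class of $v$. Consider the numbers
\begin{equation}\label{eq:unintended}
2v\prod_{i\in I}r_i+1,\qquad I\subseteq\{1,\ldots,N\}.
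\end{equation}
They escape the congruences that encode the instance. There are $2^N$ of them, each with polynomially many digits, so without a further obstruction many should be prime. The reduction could not even detect this by testing them all. We therefore need multipliers $u$ for which all the numbers \eqref{eq:unintended} are composite for a reason that is easy to verify. The next section shows that there are many such multipliers.

\section{Uniform almost-prime completion}\label{sec:completion}

\subsection{Sieve bounds and primes in progressions}

We use three published results. The first is a special case of \cite[Theorem~2.2]{HR1974}.

\begin{theorem}[Upper-bound sieve]\label{thm:upper}
Let $z\ge2$. For each prime $\ell<z$, choose $\omega(\ell)\le\min(2,\ell-1)$ residue classes modulo $\ell$. In any interval of length $H\ge\sqrt z$, the number of integers lying in none of the chosen classes is
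\[
\ll H\prod_{\ell<z}\Bigl(1-\frac{\omega(\ell)}{\ell}\Bigr).
\]
\end{theorem}

The second is the linear sieve at level $z^3$~\cite{Iwaniec1980}. The constant $1/2$ is allowed because the lower-bound function of that sieve satisfies $f(3)>0.8$.

\begin{theorem}[Lower-bound sieve]\label{thm:lower}
Let $z$ exceed a suitable absolute constant. Let $\cA$ be a finite set of integers, $\cP$ a set of odd primes less than $z$, and $Y>0$. Let $g$ be multiplicative, with $0\le g(\ell)\le1/(\ell-1)$ for $\ell\in\cP$. Then the number of elements of $\cA$ with no prime factor in $\cP$ is at least
\[
\frac Y2\prod_{\ell\in\cP}(1-g(\ell))-\sum_d\bigl|\,|\cA_d|-g(d)Y\bigr|.
\]
Here $\cA_d$ is the set of multiples of $d$ in $\cA$, and $d$ runs over the squarefree integers up to $z^3$ composed of primes in $\cP$.
\end{theorem}

The third is the Bombieri--Vinogradov theorem with one exceptional prime removed. Write $\pi(w;q,a)$ for the number of primes $p\le w$ with $p\equiv a\pmod q$.

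\begin{theorem}[Primes in progressions]\label{thm:bv}
There is an absolute constant $\gamma>0$ with the following property. For every sufficiently large $T$ there is a number $B(T)$, equal either to $1$ or to a prime $\gg\log\log T$, such that
\[
\sum_{\substack{q\le T^{1/3}\\ \gcd(q,B(T))=1}}\ \max_{\gcd(a,q)=1}\ \max_{2\le w\le T}
\Bigl|\pi(w;q,a)-\frac{\li w}{\varphi(q)}\Bigr|\ll T\exp\bigl(-\gamma\sqrt{\log T}\bigr).
\]
\end{theorem}

This form is derived in \cite[Section~7]{FGKMT2018} from the Landau--Page theorem and the argument of \cite[Chapter~28]{Davenport2000}. The main terms $\li w$ and $\pi(w)$ are interchangeable by the prime number theorem. The number $B(T)$ is the largest prime factor of the conductor of a possible exceptional character. Our algorithm never computes it.

\subsection{Counting the completing multipliers}

For large $X$, put
\begin{equation}\label{eq:scales}
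z=X^{1/10},\qquad Q=\exp\bigl((\log X)^{1/3}\bigr),\qquad B=B(3QX).
\end{equation}
Call a positive integer \emph{rough} if it has no prime factor less than $z$. A rough integer up to $4X/3$ has at most ten prime factors, counted with multiplicity, and so at most $2^{10}$ divisors. For a modulus $L$ and an integer $c$, define
\begin{equation}
\cU(L,c)=\{u:X<u\le4X/3,\ u\equiv c\!\!\pmod L,\ u\text{ rough}\}.
\end{equation}
For the rest of this section, $\eps=\pm1$, and the positive integers $L,G,c$ satisfy
\begin{equation}\label{eq:hyp}
6\mid L,\qquad GL\le Q,\qquad \gcd(G,L)=\gcd(GL,B)=\gcd\bigl(c(2Gc+\eps),L\bigr)=1.
\end{equation}
Let $\cP$ be the set of primes less than $z$ that do not divide $LB$. Put
\[
\cA=\{u:X<u\le4X/3,\ u\equiv c\!\!\pmod L,\ 2Gu+\eps\text{ prime}\},
\]
and let $\cS$ consist of the elements of $\cA$ with no prime factor in $\cP$. The natural scale for $|\cS|$ is
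\begin{equation}\label{eq:Z}
Z=\frac{G}{\varphi(G)}\Bigl(\frac{L}{\varphi(L)}\Bigr)^2\frac{X}{L\log^2X}\ \ge\ \frac{X}{Q\log^2X}.
\end{equation}

\begin{lemma}[Many multipliers]\label{lem:many}
For sufficiently large $X$, we have $|\cS|\gg Z$.
\end{lemma}

\begin{proof}
Put $q=2GL$. Let $d$ be squarefree and composed of primes in $\cP$, and choose $c_d$ with $c_d\equiv c\pmod L$ and $d\mid c_d$. The map $u\mapsto2Gu+\eps$ identifies $\cA_d$ with the set of primes $p$ such that
\[
2GX+\eps<p\le8GX/3+\eps,\qquad p\equiv2Gc_d+\eps\pmod{qd}.
\]
This class is reduced. Indeed, it is congruent to $\eps$ modulo $2Gd$, and it is coprime to $L$ by \eqref{eq:hyp}. Set
\[
Y=\frac{\li(8GX/3+\eps)-\li(2GX+\eps)}{\varphi(q)},\qquad g(d)=\frac{\varphi(q)}{\varphi(qd)}.
\]
The function $g$ is multiplicative. For $\ell\in\cP$, it equals $1/\ell$ if $\ell\mid G$ and $1/(\ell-1)$ otherwise.

For $d\le z^3$, the moduli $qd$ are distinct, coprime to $B$, and at most $2QX^{3/10}\le X^{1/3}$. Theorem~\ref{thm:bv} with $T=3QX$ gives
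\[
\sum_d\bigl|\,|\cA_d|-g(d)Y\bigr|\ll QX\exp\bigl(-\gamma\sqrt{\log X}\bigr)=o(Z).
\]
Since $L$ is even and coprime to $G$, we have $\varphi(q)=2\varphi(G)\varphi(L)$. Hence
\[
Y\gg\frac{G}{\varphi(G)}\,\frac{X}{\varphi(L)\log X}.
\]
Every prime factor of $L$ is less than $z$, so Mertens' theorem yields
\[
\prod_{\ell\in\cP}(1-g(\ell))\ge\prod_{\substack{\ell<z\\ \ell\nmid L}}\Bigl(1-\frac1\ell\Bigr)\Bigl(1-\frac1{(\ell-1)^2}\Bigr)\gg\frac{L}{\varphi(L)\log X}.
\]
The product of the last two lower bounds is $Z$, and Theorem~\ref{thm:lower} completes the proof.
\end{proof}

\begin{lemma}[Multipliers with a given divisor]\label{lem:divisor}
For sufficiently large $X$ and every positive integer $v\le2\sqrt X$, the number of multiples of $v$ in $\cS$ is $O(Z/v)$.
\end{lemma}

\begin{proof}
We may assume that $v$ divides some element of $\cS$. Then $v$ is coprime to $L$ and to every prime in $\cP$. Choose $w_0$ with $vw_0\equiv c\pmod L$. A multiple of $v$ in $\cS$ has the form $vw$ with $w=w_0+Lj$, where $j$ lies in an interval of length $X/(3vL)\ge z$.

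No $\ell\in\cP$ divides $w$. Nor does it divide $2Gvw+\eps$, which is a prime larger than $z$. These conditions exclude two distinct classes of $j$ modulo $\ell$ if $\ell\nmid G$, and one class if $\ell\mid G$. Since $\ell\ge5$, Theorem~\ref{thm:upper} applies. Using $1-2/\ell\le(1-1/\ell)^2$, it bounds the count by
\[
\ll\frac{X}{vL}\,\frac{G}{\varphi(G)}\prod_{\ell\in\cP}\Bigl(1-\frac1\ell\Bigr)^2\ll\frac Zv.
\]
In the last step, the omission of $B$ from $\cP$ costs a factor of at most $4$.
\end{proof}

\subsection{The completion theorem}

\begin{theorem}[Uniform almost-prime completion]\label{thm:completion}
Fix an integer $K\ge4$. There is an integer $y\ge\max(K+1,17)$ such that, with
\begin{equation}\label{eq:W}
W=\prod_{\ell\le y}\ell,
\end{equation}
the following holds for all sufficiently large $X$. Suppose that $L,G,c$ satisfy \eqref{eq:hyp} and that $W\mid L$. Let $u'\le4X/3$ be rough, possibly equal to $1$. Then $\gg X/(L\log^2X)$ integers $u\in\cU(L,c)$ have all three of the following properties:
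\begin{enumerate}[label=\textup{(\roman*)}]
\item $2Gu+\eps$ is prime;
\item $u$ is squarefree and coprime to $u'$;
\item $\gcd(ev'v+\eps,W)>1$ whenever $1\le|e|\le K$, $v'\mid u'$, $v\mid u$, and $1<v<u$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the moment let $y\ge\max(K+1,17)$ be arbitrary, and let $X$ be large in terms of $y$. The implied constants remain absolute. Every element of $\cS$ satisfies (i), and we remove those that fail another requirement.

An element of $\cS$ is rough unless $1<B<z$ and it is divisible by $B$. In that case $B\gg\log\log X$, and Lemma~\ref{lem:divisor} shows that there are $O(Z/B)=o(Z)$ such elements. A rough element that fails (ii) is divisible by the square of a prime $\ell\ge z$, or by one of the at most ten prime factors of $u'$. There are $O(X/z)=o(Z)$ of these.

It remains to count the rough elements that fail (iii). Let $\Omega$ be the set of $a\in(\Z/W\Z)^\times$ such that
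\[
\gcd(ev'a+\eps,W)=1\qquad\text{for some }1\le|e|\le K\text{ and some }v'\mid u'.
\]
There are at most $2^{11}K$ pairs $(e,v')$. Fix one of them. For each prime $K<\ell\le y$ the integer $ev'$ is a unit modulo $\ell$, so the displayed condition excludes one of the $\ell-1$ unit classes of $a$. By the Chinese remainder theorem,
\begin{equation}\label{eq:Omega}
|\Omega|\le2^{11}K\delta(y)\varphi(W),\qquad\delta(y)=\prod_{K<\ell\le y}\Bigl(1-\frac1{\ell-1}\Bigr).
\end{equation}

A rough $u\in\cS$ that fails (iii) is a product of two rough factors greater than $1$, one of which has its residue in $\Omega$. As $u\equiv c\pmod W$, the other has its residue in $c\,\Omega^{-1}$. Let $v$ be the smaller factor. Then
\begin{equation}\label{eq:small-factor}
z\le v\le2\sqrt X,\qquad v\text{ is rough},\qquad v\bmod W\in\Omega\cup c\,\Omega^{-1}.
\end{equation}
For $V\ge z$, we have $V/W\ge\sqrt z$. By Theorem~\ref{thm:upper}, the number of rough integers in $[V,2V)$ belonging to a given unit class modulo $W$ is
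\[
\ll\frac VW\prod_{y<\ell<z}\Bigl(1-\frac1\ell\Bigr)\ll\frac{V}{\varphi(W)\log z}.
\]
The range $[z,2\sqrt X]$ is covered by $O(\log z)$ such intervals. Therefore the sum of $1/v$ over all $v$ satisfying \eqref{eq:small-factor} is $O(|\Omega|/\varphi(W))$. By Lemma~\ref{lem:divisor} and \eqref{eq:Omega}, only $O(K\delta(y)Z)$ rough elements of $\cS$ fail (iii).

Together with Lemma~\ref{lem:many}, this leaves at least
\[
\bigl(C_1-C_2K\delta(y)-o(1)\bigr)Z
\]
integers, where $C_1,C_2>0$ are absolute. Since $\sum1/\ell$ diverges, $\delta(y)\to0$. Fix $y$ so large that $C_2K\delta(y)\le C_1/2$. The theorem follows because $Z\ge X/(L\log^2X)$.
\end{proof}

\section{The residue classes and the quotient modulo \texorpdfstring{$W$}{W}}\label{sec:congruences}

Fix $\eps$ and $K$, and take $y$ and $W$ from Theorem~\ref{thm:completion}. Write the forms of Section~\ref{sec:prelim} as $F_j(\bx)=\sum_ia_{ji}x_i$. Given distinct primes $\ell_0,\ldots,\ell_{t-1}$ larger than $y$, put
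\begin{equation}\label{eq:L}
L=W\ell_0\cdots\ell_{t-1},\qquad\theta_j=(-2\eps)^{-1}\bmod\ell_j.
\end{equation}
Define units $c_1,\ldots,c_{N+2}$ modulo $L$ by
\begin{equation}\label{eq:classes}
c_i\equiv\theta_j^{a_{ji}}\pmod{\ell_j}\quad(0\le j<t),\qquad
c_i\equiv\begin{cases}1\pmod W,&i\le N,\\ -\eps\pmod W,&i>N.\end{cases}
\end{equation}
Thus the classes $c_1,\ldots,c_N$ of the variables lie in the kernel of $(\Z/L\Z)^\times\to(\Z/W\Z)^\times$. Write $c^{\bx}=\prod_ic_i^{x_i}$.

\begin{lemma}[Congruence test]\label{lem:test}
Let $\bx\in\{0,1\}^{N+2}$ be nonzero and let $1\le e\le K$. Then $ec^{\bx}+\eps$ is coprime to $L$ if and only if $e=2$ and $\bx$ is admissible.
\end{lemma}

\begin{proof}
Put $h=x_{N+1}+x_{N+2}$. Modulo $W$, the number $ec^{\bx}+\eps$ equals $e(-\eps)^h+\eps$, which is one of $e+1$, $e-1$, and $1-e$. Since $W$ is divisible by every prime up to $K+1$, none of these is coprime to $W$ when $e\ne2$. When $e=2$ and $\bx$ is admissible, we have $h=1$, and the residue is the unit $-\eps$.

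Now let $e=2$. The prime $\ell_j$ divides $2c^{\bx}+\eps$ exactly when $c^{\bx}\equiv\theta_j$, that is, when
\[
\theta_j^{F_j(\bx)-1}\equiv1\pmod{\ell_j}.
\]
For $1\le k\le4$ we have $0<|(-2\eps)^k-1|\le17<\ell_j$, so $\theta_j$ has order greater than $4$. By Proposition~\ref{prop:encoding}, the congruence holds exactly when $F_j(\bx)=1$. Hence $2c^{\bx}+\eps$ is coprime to all the $\ell_j$ if and only if $\bx$ is admissible.
\end{proof}

\section{Sampling factored almost primes}\label{sec:sampling}

The reduction must know the factorization of each multiplier. We therefore generate its prime factors directly, with logarithmic weights as in Bach's method~\cite{Bach1988}.

To \emph{draw} from an arithmetic progression with $J$ terms, we choose an index of $\lceil\log_2J\rceil$ random bits. The draw fails if the index is out of range or the progression is empty. All terms then have the same probability, which lies between $1/(2J)$ and $1/J$.

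\begin{lemma}[Almost-prime sampler]\label{lem:sampler}
Let $X=2^\kappa$ for a sufficiently large integer $\kappa$, let $L\le Q$, and let $\gcd(c,L)=1$. An algorithm running in time polynomial in $\kappa$ either fails or returns a factored element of $\cU(L,c)$, and
\begin{equation}\label{eq:sampler}
\kappa^{-9}\frac LX\ll\Pr[u\text{ is returned}]\ll\frac LX\qquad\text{for every }u\in\cU(L,c).
\end{equation}
\end{lemma}

\begin{proof}
Draw $k\in\{1,\ldots,10\}$. For each $i<k$, draw $j_i\in\{0,\ldots,\kappa\}$ and then an integer $w_i\in(2^{j_i},2^{j_i+1}]$. Fail unless all draws succeed and each $w_i$ is a prime at least $z$. The product $P=w_1\cdots w_{k-1}$ is then a unit modulo $L$. Draw $w_k$ from the progression
\begin{equation}\label{eq:last-factor}
\{w:X<Pw\le4X/3,\ Pw\equiv c\!\!\pmod L\}.
\end{equation}
Return $Pw_k$ if $w_k$ is a prime at least $z$, and fail otherwise.

Fix $u\in\cU(L,c)$ and an ordering $u=w_1\cdots w_k$ of its prime factors. Each $w_i$ with $i<k$ is selected with probability $\asymp1/(\kappa w_i)$. Since $X/P\ge3z/4$ and $L=o(z)$, the progression \eqref{eq:last-factor} has $\asymp X/(PL)$ terms. This ordering is therefore produced with probability $\asymp\kappa^{1-k}L/X$. The number of orderings is between $1$ and $10!$, which proves \eqref{eq:sampler}.
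\end{proof}

\section{The intermediate shifted-prime-divisor reduction}\label{sec:reduction}

We now prove Theorem~\ref{thm:shifted}.

\subsection{Construction of the integer \texorpdfstring{$M$}{M}}

\paragraph{Parameters.}
Let $s_0$ be a sufficiently large constant depending only on $K$. Recall that $t=|\Phi|+1$, and put
\begin{equation}
s=\max(s_0,2t),\qquad R=2^{s^5},\qquad X=2^{10s^{20}}.
\end{equation}
Define $z$, $Q$, and $B$ by \eqref{eq:scales}.

\paragraph{Step 1: choose the modulus.}
Divide the first $3t$ primes larger than $y$ into three groups of size $t$, and draw one group. Use it as $\ell_0,\ldots,\ell_{t-1}$, and compute $L$ and $c_1,\ldots,c_{N+2}$ from \eqref{eq:L} and \eqref{eq:classes}. By Chebyshev's estimate each $\ell_j$ is at most $s^2$. Since $\log Q\ge s^{20/3}$, we have
\begin{equation}\label{eq:sizes}
L\le2^{s^2}<R,\qquad 2R<z,\qquad(2R)^NL\le2^{3s^6}\le Q.
\end{equation}

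\paragraph{Step 2: choose the variable primes.}
For each $i\le N$, make $s^6$ independent draws from
\begin{equation}\label{eq:r-range}
\{r:R<r\le R+R/(3s),\ r\equiv c_i\!\!\pmod L\}.
\end{equation}
Let $r_i$ be the first prime obtained. Fail if there is none.

\paragraph{Step 3: choose the multipliers.}
Run the algorithm of Lemma~\ref{lem:sampler} twice, independently, to obtain factored integers
\[
u_1\in\cU(L,c_{N+1}),\qquad u_2\in\cU(L,c_{N+2}).
\]
Fail if either run fails.

\paragraph{Step 4: test the multipliers.}
Fail unless $u_1u_2$ is squarefree and
\begin{equation}\label{eq:check}
\gcd(ev+\eps,W)>1\quad\text{for all }1\le e\le K\text{ and all }v\mid u_1u_2\text{ with }v\notin\{1,u_1,u_2,u_1u_2\}.
\end{equation}
If the test is passed, output $M=r_1\cdots r_Nu_1u_2$.

\subsection{Correctness}

By \eqref{eq:Fi} and \eqref{eq:classes}, we have $r_i\equiv\theta_i\not\equiv1\pmod{\ell_i}$, whereas $r_{i'}\equiv1\pmod{\ell_i}$ for $i'\ne i$. So the $r_i$ are distinct. They are less than $z$, and $u_1u_2$ is rough and squarefree. Hence $M$ is squarefree. Its prime factors lie in $(R,4X/3]$, and $u_1,u_2>X$. This proves part (a) of Theorem~\ref{thm:shifted}.

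\begin{proof}[Soundness: part \textup{(b)}]
Let $d\mid M$ with $d>1$, let $1\le e\le K$, and suppose that $ed+\eps$ is prime. Since $ed+\eps\ge R>L$, it is coprime to $L$. Write
\[
d=v\prod_{i\in I}r_i,\qquad v\mid u_1u_2.
\]
Every $r_i$ is congruent to $1$ modulo $W$, so $ed+\eps\equiv ev+\eps\pmod W$, whatever the set $I$ is. Now \eqref{eq:check} forces $v\in\{1,u_1,u_2,u_1u_2\}$. Thus
\[
d=r_1^{x_1}\cdots r_N^{x_N}u_1^{x_{N+1}}u_2^{x_{N+2}}\equiv c^{\bx}\pmod L
\]
for some nonzero $\bx\in\{0,1\}^{N+2}$. By Lemma~\ref{lem:test}, $e=2$ and $\bx$ is admissible. By Proposition~\ref{prop:encoding}, $d$ equals $D_\alpha$ or $M/D_\alpha$ for a satisfying assignment $\alpha$.
\end{proof}

\begin{proof}[Completeness: part \textup{(c)}]
Fix a satisfying assignment $\alpha$. Each of $B$ and $B(2R)$ is either $1$ or a prime larger than $y$. At least one of the three groups in Step~1 contains neither. So with probability $\gg1$ the modulus $L$ is coprime to both. Condition on such an $L$.

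Apply Theorem~\ref{thm:bv} with $T=2R$, keeping only the term $q=L$. The number of primes in \eqref{eq:r-range} is at least
\[
\frac{R}{3s\varphi(L)\log(2R)}-O\Bigl(R\exp\bigl(-\gamma\sqrt{\log R}\bigr)\Bigr)\gg\frac{R}{s^6L},
\]
because $\log L\le s^2$ and $\sqrt{\log R}\gg s^{5/2}$. The progression has $O(R/(sL))$ terms, so each draw yields a prime with probability $\gg s^{-5}$. The search for $r_i$ thus fails with probability exponentially small in $s$. When it succeeds, $r_i$ is uniform among these primes, and it equals $B$ with probability $O(s^6L/R)$. Hence, with probability at least $1/2$, Step~2 succeeds and no $r_i$ equals $B$. Condition on such a choice, and put
\[
G_1=\prod_ir_i^{\alpha_i},\qquad G_2=\prod_ir_i^{1-\alpha_i}.
\]

The vectors $(\alpha,1,0)$ and $(\one-\alpha,0,1)$ are admissible. By Lemma~\ref{lem:test}, both $2G_1c_{N+1}+\eps$ and $2G_2c_{N+2}+\eps$ are coprime to $L$. Together with \eqref{eq:sizes}, this shows that $(L,G_1,c_{N+1})$ and $(L,G_2,c_{N+2})$ satisfy \eqref{eq:hyp}.

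Let $\kappa=10s^{20}$. Apply Theorem~\ref{thm:completion} to the first triple with $u'=1$. By Lemma~\ref{lem:sampler}, the multiplier $u_1$ has properties (i)--(iii) with probability
\[
\gg\frac{X}{L\log^2X}\cdot\kappa^{-9}\frac LX\gg\kappa^{-11}.
\]
Given any such $u_1$, apply the theorem to the second triple with $u'=u_1$. Then $u_2$ has properties (i)--(iii) with conditional probability $\gg\kappa^{-11}$.

Suppose that both events occur. By (ii), $u_1u_2$ is squarefree. To verify \eqref{eq:check}, write $v=v_1v_2$ with $v_1\mid u_1$ and $v_2\mid u_2$. If $1<v_2<u_2$, use (iii) for $u_2$ with $v'=v_1$. Otherwise $v_2\equiv\pm1\pmod W$ and $1<v_1<u_1$, and we use (iii) for $u_1$ with $\pm e$ in place of $e$. So the test in Step~4 is passed. By (i), the numbers
\[
2D_\alpha+\eps=2G_1u_1+\eps,\qquad2M/D_\alpha+\eps=2G_2u_2+\eps
\]
are prime. The total probability is $\gg\kappa^{-22}\gg s^{-440}$, and hence at least
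\begin{equation}\label{eq:success}
s^{-441}
\end{equation}
when $s_0$ is large enough.
\end{proof}

\subsection{Output length and running time}

The integer $M$ has $O(s^{20})$ bits. Steps 1--3 consist of polynomially many modular operations, random draws, and primality tests on integers of at most this length. In Step~4, the factored integer $u_1u_2$ has at most $2^{20}$ divisors, so \eqref{eq:check} requires at most $2^{20}K$ greatest common divisors. The algorithm therefore runs in polynomial time for every choice of its random bits. This completes the proof of Theorem~\ref{thm:shifted}. The exponents have not been optimized.

\section{Proofs of the recognition theorems}\label{sec:consequences}

\subsection{Totients and their multiplicities}

For an output $M$ of Theorem~\ref{thm:shifted}, let $\nu(M)$ be the number of satisfying assignments $\alpha$ for which $2D_\alpha+\eps$ and $2M/D_\alpha+\eps$ are both prime. These two numbers are distinct, since $M$ is squarefree.

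\begin{proposition}[Exact multiplicity]\label{prop:multiplicity}
Fix $n_0\ge1$, and apply Theorem~\ref{thm:shifted} with $\eps=1$ and $K=4n_0$. Every output $M$ satisfies
\[
A(4n_0M)=A(n_0)\,\nu(M).
\]
\end{proposition}

\begin{proof}
Suppose that $\varphi(m)=KM$. For each prime $p\mid m$, write $p-1=ed$ with $e\mid K$ and $d\mid M$. If $d=1$, then $p\le K+1$. If $d>1$, then Theorem~\ref{thm:shifted}(b) gives $p=2d+1$, where $d$ is divisible by one of $u_1,u_2$ and coprime to the other. In this case $p\nmid KM$ by part (a), so $p^2\nmid m$. Hence
\[
m=m_0\prod_{i=1}^j(2d_i+1),\qquad KM=\varphi(m_0)\,2^jd_1\cdots d_j,
\]
where $m_0$ has no prime factor larger than $K+1$. The same is true of $\varphi(m_0)$. Comparing the prime factors larger than $K+1$, we get $M=d_1\cdots d_j$.

Exactly one $d_i$ is divisible by $u_1$, and exactly one by $u_2$. Therefore $j=2$ and
\begin{equation}\label{eq:preimage}
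m=m_0(2D_\alpha+1)(2M/D_\alpha+1),\qquad\varphi(m_0)=n_0,
\end{equation}
for an assignment $\alpha$ counted by $\nu(M)$.

Conversely, if $\varphi(m_0)=n_0$, then all prime factors of $m_0$ are at most $n_0+1$. So each pair $(m_0,\alpha)$ gives a solution through \eqref{eq:preimage}, and different pairs give different solutions.
\end{proof}

Transferring a multiplicity from $n_0$ to a multiple of $n_0$ in this way goes back to Erd\H{o}s~\cite{Erdos1958}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n_0=1$, so that $A(4M)=2\nu(M)$. Run the algorithm $s^{442}$ times independently, and list $4M$ for every run that does not fail. If $\Phi$ is unsatisfiable, then $\nu(M)=0$ for every output. If $\Phi$ is satisfiable, then by \eqref{eq:success} some output has $\nu(M)\ge1$, except with probability at most $\exp(-s)\le2^{-|\Phi|}$. Membership in NP and the consequence for BPP follow from Section~\ref{sec:prelim}.
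\end{proof}

The same construction shows that the equal-length inversion problem of~\cite{Lizama2026} is hard in the worst case, already for two primes.

\begin{corollary}[Two primes of equal length]
Suppose that a probabilistic polynomial-time algorithm, given the factorization of $(p_1-1)(p_2-1)$ for distinct primes $p_1,p_2$ of equal bit length, finds some pair of distinct primes of equal bit length giving the same product with probability at least $2/3$. Then $\mathrm{NP}=\mathrm{RP}$.
\end{corollary}

\begin{proof}
For each variable of $\Phi$, add a new variable and two clauses making it the negation of the old one. Every satisfying assignment now makes exactly half of the $N$ variables true. By \eqref{eq:r-range}, both $D_\alpha$ and $M/D_\alpha$ exceed the power of two $R^{N/2}X$ by a factor of at most $\frac43\exp(\frac13)<2$. Hence $2D_\alpha+1$ and $2M/D_\alpha+1$ have the same bit length. Run the assumed algorithm, within its time bound, on each integer in the list of Theorem~\ref{thm:main}, and verify its answers. This decides satisfiability with one-sided error.
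\end{proof}

\subsection{The other arithmetic functions}

For $\sigma$ we must also rule out contributions from proper prime powers.

\begin{lemma}[Proper prime powers]\label{lem:powers}
The probability that the algorithm outputs an $M$ such that $4M$ has a divisor $\sigma(p^a)\ge z$ with $a\ge2$ is at most $2^{-s}$.
\end{lemma}

\begin{proof}
There are $O(\sqrt T)$ prime powers $p^a\le T$ with $a\ge2$, and $\sigma(p^a)>p^a$. So the reciprocals of the values $\sigma(p^a)\ge z$ with $a\ge2$ have sum $O(z^{-1/2})$.

Condition on Steps 1 and 2, and put $G=r_1\cdots r_N$. Since $4M\le8GX^2$, at most $O(GX^2z^{-1/2})$ values of $4M$ have a divisor of the stated kind. Each value arises from at most $2^{20}$ pairs $(u_1,u_2)$. Each pair has probability $O(L^2/X^2)$ by \eqref{eq:sampler}. By \eqref{eq:sizes}, the total probability is
\[
\ll GL^2z^{-1/2}\le Q^2z^{-1/2},
\]
which is less than $2^{-s}$ when $s_0$ is large enough.
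\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:others}]
For (a)--(d), take $K=4$ and repeat the algorithm $s^{442}$ times, as before.

\emph{Parts \textup{(a)} and \textup{(b)}.}
Take $\eps=1$ and $n=2M$. If $\nu(M)\ge1$, the two primes $p_1,p_2>3$ satisfy $p_i-1\mid n$ and
\[
\lambda(p_1p_2)=\operatorname{lcm}(2D_\alpha,2M/D_\alpha)=n.
\]
If $\Phi$ is unsatisfiable, then by Theorem~\ref{thm:shifted}(b) the only primes with $p-1\mid n$ are $2$ and $3$. A solution of $\lambda(m)=n$ would have no other prime factors. Then $n$ would have none either, which is false.

\emph{Parts \textup{(c)} and \textup{(d)}.}
Take $\eps=-1$ and $n=4M$. If $\nu(M)\ge1$, the two primes satisfy
\[
\psi(p_1p_2)=\sigma(p_1p_2)=(p_1+1)(p_2+1)=n.
\]
If $\Phi$ is unsatisfiable, the only prime with $p+1\mid n$ is $3$. Since $\psi(3^a)=4\cdot3^{a-1}$ for $a\ge1$, the integer $n$ is not a value of $\psi$.

Still assuming that $\Phi$ is unsatisfiable, suppose that $\sigma(m)=n$. A prime factor of $u_1$ divides $\sigma(p^a)$ for some $p^a\parallel m$. Then $\sigma(p^a)$ is a divisor of $n$ that is at least $z$. The case $a=1$ would force $p=3$, which is impossible, so $a\ge2$. By Lemma~\ref{lem:powers}, the list contains a value of $\sigma$ with probability at most $s^{442}2^{-s}\le2^{-|\Phi|}$.

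\emph{Multiplicities.}
Fix $k\ge2$. By Ford's theorem~\cite{Ford1999}, there is an $n_0$ with $A(n_0)=k$. Valiant and Vazirani~\cite{VV1986} give a probabilistic polynomial-time map that preserves unsatisfiability and sends a satisfiable formula, with inverse-polynomial probability, to one with exactly one satisfying assignment. The usual conversion to 3-CNF preserves the number of satisfying assignments.

Apply this map, then apply Theorem~\ref{thm:shifted} with $\eps=1$ and $K=4n_0$, and put $n=4n_0M$. By Proposition~\ref{prop:multiplicity}, an unsatisfiable formula always gives $A(n)=0$. A satisfiable formula gives $\nu(M)=1$, and hence $A(n)=k$, with inverse-polynomial probability. Polynomially many repetitions complete the reduction.
\end{proof}

The last argument uses only the existence of one integer of multiplicity $k$. If Carmichael's conjecture is false, then recognizing the integers with $A(n)=1$ is NP-hard in the same sense.

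\section{Why the proof needs randomness}\label{sec:randomness}

\paragraph{Constructing primes.}
The factors of $M$ are exponentially large primes subject to congruence conditions. Our estimates show that they have inverse-polynomial density, but do not locate one. Random sampling plays the same role in the NP-hardness proof for finding a divisor in a given interval; see~\cite{SchulzTelha2020}.

\paragraph{Completing an unknown assignment.}
The good multipliers depend on $G_1$ and $G_2$, which the reduction does not know. Theorem~\ref{thm:completion} shows that a random choice works with inverse-polynomial probability for each satisfying assignment. It does not give a fixed short list that works for all of them.

\paragraph{What is independent of the random bits.}
Soundness in Theorem~\ref{thm:shifted} holds for every output. Thus, except for $\sigma$, the reductions never produce a yes-instance from an unsatisfiable formula. For fixed $\Phi$ and $\alpha$, the event in Theorem~\ref{thm:shifted}(c) is decided by a polynomial-size circuit in the random bits. If some language in $\mathrm{DTIME}(2^{O(n)})$ requires circuits of size $2^{\Omega(n)}$, then running over all seeds of the Impagliazzo--Wigderson generator~\cite{IW1997} makes the reduction of Theorem~\ref{thm:main} deterministic.

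\section{Comparison and open problems}

\subsection{Comparison with earlier results on inverting \texorpdfstring{$\varphi$}{phi}}

The factorization of $n$ is part of the input in every row of the following table.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}YYYY@{}}
\toprule
Result & Problem & Hypothesis & Conclusion\\
\midrule
Contini--Croot--Shparlinski~\cite{CCS2006} & List $\varphi^{-1}(n)$ & None & Polynomial time for almost all $n$\\
\addlinespace
Alekseyev~\cite{Alekseyev2016} & Count preimages under $\varphi$ or $\sigma$ & None & Time polynomial in $\log n$ and the number of divisors\\
\addlinespace
Contini--Croot--Shparlinski~\cite{CCS2006} & Does a list contain a totient? & Quantitative prime-pair conjecture & NP-complete\\
\addlinespace
Theorem~\ref{thm:main} & Totient recognition; the list problem & None & NP-complete under randomized reductions\\
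\addlinespace
Theorem~\ref{thm:others} & Values of $\lambda,\psi,\sigma$; $A(n)=k$ & None & NP-hard under randomized reductions\\
\bottomrule
\end{tabularx}
\end{center}

Because the hard instances come with their factorizations, a fast factoring algorithm would not make them easy. In particular, a quantum polynomial-time algorithm for totient recognition would imply $\mathrm{NP}\subseteq\mathrm{BQP}$.

\subsection{Stronger reductions}

A single run of our algorithm turns a satisfiable formula into a totient with only inverse-polynomial guaranteed probability. We do not know how to combine many runs into one integer that is a totient with probability close to $1$. The test in Step~4 relies on $u_1u_2$ having few divisors, and this property is lost if many multipliers are included at once. NP-completeness under deterministic many-one reductions also remains open.

\subsection{Counting preimages}

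The function $A(n)$ belongs to $\#\mathrm P$, and Theorem~\ref{thm:main} shows that even deciding whether it vanishes is hard. It is natural to ask whether it is $\#\mathrm P$-hard. Proposition~\ref{prop:multiplicity} does not answer this, because $\nu(M)$ counts only those satisfying assignments whose two associated numbers happen to be prime.

\end{document}
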